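\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\tm{\mathit{time}}

\begin{document}

\title{\sc The Fastest Algorithm for\\
All Well-Defined Problems, by Waiting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hutter's theorem provides, for every formally specified function, one
algorithm that matches every provably correct program with a provable
time bound, up to a factor of 5 and additive terms. Its known proofs
coordinate three parallel routines through shared variables and restart
the solving program as better ones are found. We give a proof that needs
no such coordination. Each candidate computes its time bound and then
waits for a time proportional to it. The program of the first candidate
to finish waiting is run, once and without interruption. The analysis is
a single two-sided estimate. It gives the factor $1+\eps$ for every
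$\eps>0$, and a change of indexing recovers Hutter's explicit constants.
\end{abstract}

\section{Introduction \& Main Result}\label{secInt}

Given a description of a function, one would like to obtain mechanically
a program that computes it about as fast as possible. By Blum's speed-up
theorem \cite{Blum:67}, such a program need not exist. Hutter
\cite{Hutter:02} showed that the obstacle disappears if we compete only
against programs whose correctness and running time can be proved. One
algorithm, written down from the description alone, then loses only a
factor of 5 against each competitor, apart from additive terms. He later
lowered the factor to $1+\eps$ \cite{Hutter:05}.

We give a simpler construction and proof, directly for the stronger
form. Here $\tm_q(x)$ denotes the running time of program $q$ on
input $x$.

\medskip\noindent{\sc Theorem 1.}
{\sl Let $p^*$ be a program or a formal specification of a function, and
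let $\eps>0$ be rational. The algorithm $W_{p^*}$ of Section
\ref{secFast}, which is built from $p^*$ and $\eps$ alone, has the
following property. Suppose that $p$ is provably equivalent to $p^*$ and
that the program $t_p$ provably bounds the running time of $p$ on all
inputs. Then, for all $x$, $W_{p^*}$ outputs $p^*(x)$ and
\[
  \tm_{W_{p^*}}(x)\;\le\;(1+\eps)\cdot t_p(x)
  +\Bigl(1+\frac1\eps\Bigr)\bigl(d_p\cdot\tm_{t_p}(x)+c_p\bigr),
\]
where $c_p$ and $d_p$ depend on $(p,t_p)$, but not on $x$ or $\eps$.}
\medskip

Any fixed $\eps\le4$ gives the bound of Theorem 1 of \cite{Hutter:02},
with $W_{p^*}$ in the role of Hutter's $M_{p^*}$. On a first reading one
may set $\eps=1$, which gives the factor 2.

Section \ref{secLevin} reviews earlier constructions and the ideas we
borrow. Section \ref{secFast} defines $W_{p^*}$. Section \ref{secTime}
proves Theorem 1 and then improves the constants. Section
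\ref{secAssume} weakens the assumptions on the machine, Section
\ref{secShort} recovers the result on shortest programs, and Section
\ref{secConc} concludes.

\section{Levin Search and Hutter Search}\label{secLevin}

Levin search \cite{Levin:73} runs infinitely many independent processes,
each with a fixed share of the time, and stops when one of them
succeeds. In the version {\sc simple} of Li and Vit\'anyi
\cite[p.~503]{Li:97}, process $i$ makes every $2^i$-th step. A program
run in this way is slowed down by $2^i$. The difficulty in Theorem 1 is
to keep this factor away from $t_p(x)$.

Hutter \cite{Hutter:02} does so with three communicating routines.
Routine $A$ enumerates proofs and maintains a list of certified pairs
$(p,t_p)$. Routine $B$ evaluates the listed bounds in parallel and
records the best bound and its program in two shared variables. Routine
$C$ runs the recorded program for $1,2,4,\ldots$ steps, starting afresh
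each time. The analysis has four cases, according to the state of $C$
when $B$ finishes evaluating $t_p(x)$.

The simplest earlier proof known to us is that of the $1+\eps$ version
in \cite[Ch.~7]{Hutter:05}, a result announced in
\cite{Schmidhuber:04}. It keeps $A$, $B$, $C$ and the shared variables,
but drops the doubling. Instead, $C$ counts the recorded bound down as
it works, and $B$ restarts $C$ whenever a new bound beats the remaining
count. One estimates the delays of $A$, $B$ and $C$ in turn, using the
countdown to control the work lost in restarts. Chedid \cite{Chedid:17}
merges the routines into one doubling loop. He keeps the recorded best
pair and the truncated trial runs, and the factor he states depends on
the length of the proof.

All of these algorithms solve the problem while they are still searching.
We finish the search first. This is possible with plain {\sc simple},
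provided that each process is made to wait before it reports success.

The use of proofs to certify programs and time bounds is taken from
\cite{Hutter:02}. Selecting a small number by letting its owner wait is
known from leader election in rings \cite{Frederickson:87,Vitanyi:84}.
Postponing a purchase until the time spent matches its price is the
rent-or-buy rule of on-line algorithms \cite{Karlin:88}. What is new
here, as far as we know, is that waiting can replace all communication
and all restarts in Hutter's construction.

\section{The Fast Algorithm $W_{p^*}$}\label{secFast}

We work in the setting of \cite{Hutter:02}. Programs are binary strings
for a fixed universal machine, $l(p)$ is the length of $p$, and $p(x)$
is its output on $x$. In a fixed formal system, let $\Phi(p,t)$ be the
formula expressing
\[
  \forall y:\quad p(y)=p^*(y)\ \wedge\ \tm_p(y)\le t(y).
\]
If $p^*$ is a specification, $p^*(y)$ stands for the specified value.
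The hypothesis of Theorem 1 is that $\Phi(p,t_p)$ is provable. As in
\cite{Hutter:02}, the proofs of the system can be effectively
enumerated, and the system is sound. We use soundness in this form:
\begin{itemize}
\item[(S)] If $\Phi(p,t)$ is provable and $t$ halts on $x$, then $p$ on
input $x$ outputs $p^*(x)$ within $t(x)$ steps.
\end{itemize}
We also count time as in \cite{Hutter:02}: simulation runs in real time,
and there is no charge for scheduling, counting steps, or handling a
time bound once it has been computed. Section \ref{secAssume} charges
for these as well.

For each $i=1,2,3,\ldots$ there is one process, with its own workspace.

\begin{samepage}
\medskip\noindent{\bf Process $R_i(x)$}
\begin{enumerate}\itemsep=0ex
\item Generate the $i$-th proof. If its last formula is $\Phi(p,t)$ for
some $p$ and $t$, call $(p,t)$ the {\it pair} of $R_i$. Otherwise loop
forever.
\item Compute $b:=t(x)$.
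\item Idle for $\lceil\eps b/2^i\rceil$ steps and halt.
\end{enumerate}
\end{samepage}

\begin{samepage}
\noindent{\bf Algorithm $W_{p^*}(x)$}
\begin{enumerate}\itemsep=0ex
\item At time $n=1,2,3,\ldots$, write $n=2^{i-1}(2j-1)$ and let $R_i(x)$
make its $j$-th step. Stop as soon as some process, the {\it winner},
halts.
\item If the winner has pair $(q,s)$, run $q$ on $x$ and output the
result.
\end{enumerate}
\end{samepage}

The schedule is that of {\sc simple}. It slows $R_i$ down by $2^i$, and
the division in line 3 cancels this slowdown. Thus a process with bound
$b$ waits for time about $\eps b$, whatever its index.

\section{Time Analysis}\label{secTime}

\noindent{\bf Proof of Theorem 1.}
Fix $x$. Consider any process $R_i$ that has a pair $(p,t)$ with $t$
halting on $x$. Its first line takes $a_i\ge1$ steps, where $a_i$ does
not depend on $x$ or $\eps$. Its $j$-th step is scheduled at time
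$2^i(j-\frac12)$. So, if the search were never stopped, $R_i$ would halt
at time
$T_i=2^i\bigl(a_i+\tm_t(x)+\lceil\eps\,t(x)/2^i\rceil-\frac12\bigr)$.
Hence
\begin{equation}\label{eqKey}
  \eps\,t(x)\;\le\;T_i\;\le\;
  \eps\,t(x)+2^i\bigl(\tm_t(x)+a_i+1\bigr).
\end{equation}

Now let $i$ be the index of a proof of $\Phi(p,t_p)$. Since $T_i$ is
finite, there is a winner $R_w$, and $T_w\le T_i$. Let $(q,s)$ be its
pair. By (S) and the left half of (\ref{eqKey}), $q$ outputs $p^*(x)$
within $s(x)\le T_w/\eps$ steps. Therefore
\[
  \tm_{W_{p^*}}(x)\;=\;T_w+\tm_q(x)
  \;\le\;\Bigl(1+\frac1\eps\Bigr)T_w
  \;\le\;\Bigl(1+\frac1\eps\Bigr)T_i .
\]
The right half of (\ref{eqKey}) gives the theorem, with $d_p=2^i$ and
$c_p=2^i(a_i+1)$. \hfill$\Box$

\bigskip\noindent{\bf Smaller constants.}
The statement of Hutter's theorem leaves the constants unspecified, but
his analysis gives $40\cdot2^{l(p)+l(t_p)}$ and
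$40\cdot2^{L+1}\cdot O(L^2)$, where $L$ is the length of a shortest
proof of $\Phi(p,t_p)$. We match these by indexing the processes by
pairs instead of proofs. For this purpose only, we use coding
conventions like his. Programs form a decidable prefix-free set. A proof
is a binary string listing its formulas and can be checked in quadratic
time. The formula $\Phi(p,t)$ spells out $p$ and $t$, so its length is
at least $l(p)+l(t)$.

Take one process for each pair $(p,t)$, put $m:=2^{l(p)+l(t)}$, and make
three changes.
\begin{itemize}\itemsep=0ex
\item Line 1 tries all strings $v$, in order of length, until $v$
followed by $\Phi(p,t)$ is a proof.
\item Line 3 divides by $m$ instead of $2^i$.
\item The process moves at time $n$ if the concatenation $pt$ is a
proper prefix of the binary expansion of $n$, read from the lowest
digit.
\end{itemize}
No string $pt$ is a prefix of the string of another pair, so at most one
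process moves at each time. The $j$-th step of process $(p,t)$ occurs at
time $jm+r$, where $0\le r<m$ is the number whose digits, lowest first,
are $pt$. If line 1 takes $a$ steps, the process halts at time
$T=m\bigl(a+\tm_t(x)+\lceil\eps\,t(x)/m\rceil\bigr)+r$. Thus
(\ref{eqKey}) becomes
\[
  \eps\,t(x)\;\le\;T\;\le\;\eps\,t(x)+m\bigl(\tm_t(x)+a+2\bigr),
\]
and the rest of the proof is unchanged. For the pair $(p,t_p)$, a
suitable $v$ has length at most $L-l(p)-l(t_p)$. Fewer than $2^{L+1}/m$
strings are therefore tried, at $O(L^2)$ steps each. Since $m\le2^L$,
Theorem 1 holds for this variant with
\[
  d_p\;=\;m\;=\;2^{l(p)+l(t_p)},\qquad
  c_p\;=\;m(a+2)\;=\;2^{L+1}\cdot O(L^2).
\]
At $\eps=1$, Hutter's coefficients 5 and 40 both become 2.

\section{Assumptions on the Machine Model}\label{secAssume}

The earlier algorithms run the solving program under an interruptible
simulation. Any overhead of that simulation multiplies $t_p(x)$, which
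is why it has to work in real time. In $W_{p^*}$ only the search is
simulated, and the final call is an ordinary transfer of control. A
constant overhead is then harmless.

To see this, replace the accounting of Section \ref{secFast} by two
weaker assumptions.
\begin{itemize}\itemsep=0ex
\item[(a)] There is an integer $\gamma$, independent of $x$ and $\eps$,
such that a search ending after $n$ scheduled steps costs at most
$\gamma n$ in actual time, including the transfer of control. The chosen
program then runs at its normal speed.
\item[(b)] Multiplying a binary number by a fixed rational and rounding
up takes linear time.
\end{itemize}
The number $b$ has at most $\tm_t(x)$ digits. By (b), $R_i$ computes
$\lceil\eps b/2^i\rceil$ in $O(\tm_t(x)+1)$ extra steps, with a constant
depending on $i$ and $\eps$. These steps preserve the left half of
(\ref{eqKey}), and in the right half they leave the term $\eps\,t(x)$
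untouched. By (a), the actual running time is at most
\[
  \Bigl(\gamma+\frac1\eps\Bigr)T_i\;\le\;
  (1+\gamma\eps)\cdot t_p(x)+d'_p\cdot\tm_{t_p}(x)+c'_p ,
\]
with $c'_p$ and $d'_p$ independent of $x$. Running the algorithm with
$\eps/\gamma$ in place of $\eps$ restores the factor $1+\eps$.

\section{The Shortest Algorithm}\label{secShort}

Hutter deduces from his theorem that a single program is both nearly
fastest and nearly shortest \cite[Thm.~2]{Hutter:02}. His argument
applies to our algorithm. Fix $\eps$, and let $p'$ be a shortest program
provably equivalent to $p^*$. Then $W_{p'}$ consists of $p'$ and a fixed
piece of code, so it has length $l(p')+O(1)$. Every program provably
equivalent to $p^*$ is provably equivalent to $p'$. Hence $W_{p'}$ obeys
the bound of Theorem 1 against the same competitors as $W_{p^*}$, with
possibly different constants.

\section{Summary \& Outlook}\label{secConc}

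Hutter's theorem follows from one Levin search and one program call.
Waiting ties the time at which a process halts to the bound it has
computed. The winner's program cannot take much longer than the search,
and the search cannot last much longer than any competitor's process.
These are the two halves of (\ref{eqKey}). The proof of Theorem 1 uses
no list of candidates, no shared variables, no comparison of bounds, no
restarts and no case distinction. Prefix codes and the counting of
proofs enter only to improve the constants.

The constants remain far too large for practical use. Also, $W_{p^*}$
commits to one program for a given input, so it does not directly cover
the extension to infinite input streams sketched in
\cite[Sec.~8]{Hutter:02}. It would be interesting to know whether
waiting simplifies that setting too.

\begin{thebibliography}{10}\small

\bibitem{Blum:67}
M.~Blum.
A machine-independent theory of the complexity of recursive functions.
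{\it Journal of the ACM}, 14(2):322--336, 1967.

\bibitem{Chedid:17}
F.~B. Chedid.
A variation of Levin search for all well-defined problems.
arXiv:1702.03152, 2017.

\bibitem{Frederickson:87}
G.~N. Frederickson and N.~A. Lynch.
Electing a leader in a synchronous ring.
{\it Journal of the ACM}, 34(1):98--115, 1987.

\bibitem{Hutter:02}
M.~Hutter.
The fastest and shortest algorithm for all well-defined problems.
{\it International Journal of Foundations of Computer Science},
13(3):431--443, 2002. arXiv:cs/0206022.

\bibitem{Hutter:05}
M.~Hutter.
{\it Universal Artificial Intelligence: Sequential Decisions Based on
Algorithmic Probability}. Springer, 2005.

\bibitem{Karlin:88}
A.~R. Karlin, M.~S. Manasse, L.~Rudolph, and D.~D. Sleator.
Competitive snoopy caching.
{\it Algorithmica}, 3:79--119, 1988.

\bibitem{Levin:73}
L.~A. Levin.
Universal sequential search problems.
{\it Problems of Information Transmission}, 9(3):265--266, 1973.

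\bibitem{Li:97}
M.~Li and P.~M.~B. Vit\'anyi.
{\it An Introduction to Kolmogorov Complexity and Its Applications}.
Springer, 2nd edition, 1997.

\bibitem{Schmidhuber:04}
J.~Schmidhuber.
Optimal ordered problem solver.
{\it Machine Learning}, 54:211--254, 2004. arXiv:cs/0207097.

\bibitem{Vitanyi:84}
P.~M.~B. Vit\'anyi.
Distributed elections in an Archimedean ring of processors.
In {\it Proc.\ 16th ACM Symposium on Theory of Computing},
pages 542--547, 1984.

\end{thebibliography}

\end{document}
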